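# Filling the Vacant Seats of a Path-Independent Choice Rule Is NP-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies institutions whose path-independent choice rules turn applicants away while seats remain vacant. Chambers and Yenmez (2026) ask whether it is NP-complete to decide if such a rule can be expanded to a path-independent rule that fills its $q$ seats whenever possible. We show that it is. The problem is NP-complete for every fixed $q\ge4$, even if the rule never wastes more than one seat. It is also NP-complete when $q$ varies and the rule is given by its full table. Finally, we construct rules with four seats that have no such expansion, although they have a fractional one and all their small restrictions are expandable.

## 1. Introduction

Schools, hospitals and public employers often select applicants by rules richer than a single ranking. Path independence is the standard requirement on such rules, because it guarantees that stable matchings exist. It does not prevent waste. A school that admits only applicants undominated on two examinations is path independent, yet it may reject many applicants and leave seats empty.

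A natural remedy is to keep everyone the rule admits and offer the vacant seats to others, preserving path independence. The result is called an *acceptant expansion*. Chambers and Yenmez (2026), correcting a claim in Chambers and Yenmez (2017), show that one need not exist.

To see what can go wrong, consider a school with four seats, three senior applicants and three junior applicants. Seniors are always admitted. When two seniors apply with all the juniors, the school rejects one junior, a different one for each pair of seniors. When all six apply, one seat is left for a junior. No junior can take it, because each was rejected from a smaller pool.

This obstruction is easy to detect. Chambers and Yenmez (2026) give a necessary condition of Hall type and conjecture that it is sufficient for path-independent rules that waste at most one seat. They also leave open whether deciding expandability is NP-complete.

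This paper answers the complexity question. Theorem 1 proves NP-completeness for each fixed capacity $q\ge4$. Theorem 2 proves it when the input lists the choice from every menu, so the difficulty does not come from a compressed description. Both results hold for rules that waste at most one seat. On that domain, therefore, no family of efficiently verifiable inequalities characterizes expandability unless NP = coNP. Theorem 3 rules out local and fractional tests without any complexity assumption.

Our rules have two divisions that choose in sequence. The first is responsive. The second selects among only four alternatives, but its rule depends on whom the first division admitted. Filling its vacancies turns out to be a coloring problem that can express satisfiability.

### 1.1. Literature Review

Expansions were introduced by Chambers and Yenmez (2017), and the closest work is Chambers and Yenmez (2026). They show that size monotonicity is sufficient for an acceptant expansion, and they characterize expandability through selections of rejected alternatives. Our Lemma 1 is in that spirit, and we prove it in the form we need. They also conjecture that expansions always exist when $q\le3$. If so, the threshold in Theorem 1 is the best possible.

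Sequential divisions with transfers of vacant seats appear in Westkamp (2013) and Aygün and Turhan (2023). We use that format, together with the latter paper's requirement that a division's choices be nested as its capacity grows. In those models a division's rule depends on earlier divisions through their numbers of vacancies. In ours it also depends on the identities of those admitted.

For $q=4$, our coloring problem couples two edge colorings without rainbow triangles, the objects studied by Gallai (1967).

Section 2 gives the definitions and Section 3 constructs the rules. Section 4 states the hardness results, and Section 5 draws their implications. Section 6 concludes. Proofs are in the appendix.

## 2. Preliminaries

Let $X$ be a finite set of alternatives. Its subsets are **menus**. We write $S+x$ and $S-x$ for adding and removing an element. A **choice rule** assigns to each menu $S$ a set $C(S)\subseteq S$. It satisfies

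- the **substitutes** property if $x\in C(S)$ and $x\in S'\subseteq S$ imply $x\in C(S')$;
- **irrelevance of rejected contracts** (IRC) if $C(S)\subseteq S'\subseteq S$ implies $C(S')=C(S)$;
- **size monotonicity** if $S'\subseteq S$ implies $|C(S')|\le|C(S)|$.

A rule is **path independent** exactly when it satisfies substitutes and IRC (Aizerman and Malishevski (1981)). Substitutes and size monotonicity together imply IRC (Aygün and Sönmez (2013)).

A rule is **$q$-bounded** if $|C(S)|\le q$ for all $S$, and **$q$-acceptant** if $|C(S)|=\min\{q,|S|\}$ for all $S$. A $q$-bounded rule has **slack at most one** if $|C(S)|\ge\min\{q,|S|\}-1$ for all $S$. Every substitutable $q$-acceptant rule is path independent.

**Definition 1.** A rule $D$ is an **expansion** of $C$ if $C(S)\subseteq D(S)$ for all $S$. The rule $C$ is **$q$-expandable** if it has a path-independent, $q$-acceptant expansion.

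The input to our decision problem is a path-independent, $q$-bounded rule. Its **full table** lists $C(S)$ for every menu. Its **short table** lists $C(S)$ for menus with at most $q+1$ elements. The short table determines the rule, since $x\in S$ is rejected from $S$ exactly when it is rejected from some submenu of size at most $q+1$. Indeed, by IRC a rejected $x$ is rejected from $C(S)+x$.

**Lemma 1.** *A substitutable rule $C$ is $q$-expandable if and only if one can select $r(K)\in K\setminus C(K)$ for every menu $K$ of size $q+1$ so that the subsets of any menu of size $q+2$ receive at most two distinct values.*

Such a selection can be verified in time polynomial in either table, so the problem is in NP.

## 3. Two-Division Choice Rules

Fix $q\ge4$. Let $X=Y\cup Z$, where $Y$ has a priority order and $Z=\{a,b,z_1,z_2\}$ is disjoint from $Y$. We call $a$ and $b$ **colors**, and write $\bar c$ for the color other than $c$. From a menu $T\cup A$ with $T\subseteq Y$ and $A\subseteq Z$, the institution chooses in two steps.

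**Step 1.** The first division chooses the $\min\{q,|T|\}$ best alternatives in $T$.

**Step 2.** The second division chooses $F_T(A)$, where $F_T$ is a choice rule on $Z$.

Throughout, we fix $F_T$ at the following sizes of $T$:

- if $|T|\le q-4$, it accepts all of $A$;
- if $|T|=q-3$, it accepts all of $A$, except that it rejects $z_2$ when $A=Z$;
- if $|T|\ge q$, it accepts nothing.

A subset of $Y$ is a **cell** if it has size $q-2$, and a **block** if it has size $q-1$. The cells *of* a block are its subsets of size $q-2$. It remains to specify $F_T$ on cells and blocks.

### Labels and Types

A **label** is a pair $(c,t)$, consisting of a color $c$ and a **lifetime** $t\in\{0,1,2\}$. It defines an order on $Z$:

$$(c,0):\ \bar c,c,z_1,z_2\qquad (c,1):\ \bar c,z_1,c,z_2\qquad (c,2):\ \bar c,z_1,z_2,c.$$

Let $H_{(c,t)}(A)$ consist of the two best elements of $A$ in this order, or all of $A$ if $|A|\le2$. From $Z$, this rule always rejects $z_2$. From the menu $A_s=\{a,b,z_s\}$, it rejects $c$ if $s\le t$, and it rejects $z_s$ if $s>t$.

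A **design** gives each cell $L$ one of the following types. The type determines a set of allowed labels and a rule $G_L$.

| Type | Allowed labels | $G_L(A)$ |
|---|---|---|
| free, lifetime 0 | $(a,0),(b,0)$ | best elements under $a\sim b\succ z_1\succ z_2$ |
| free, lifetime 1 | $(a,1),(b,1)$ | best elements under $z_1\succ a\sim b\succ z_2$ |
| free, lifetime 2 | $(a,2),(b,2)$ | best elements under $z_1\succ z_2\succ a\sim b$ |
| switch of color $c$ | $(c,0),(c,1),(c,2)$ | best element under $\bar c\succ z_1\succ z_2\succ c$ |
| fixed to color $c$ | $(c,2)$ | $H_{(c,2)}(A)$ |

The **rule of the design** uses $F_L=G_L$ for each cell $L$, and accepts nothing from $Z$ when $T$ is a block.

**Definition 2.** A **labeling** gives each cell an allowed label. It is **valid** if, in every block, all cells whose lifetime exceeds the minimum lifetime in that block have the same color.

**Proposition 1.** *The rule of a design is path independent and $q$-bounded, and has slack at most one. It is $q$-expandable if and only if the design has a valid labeling.*

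## 4. The Complexity of Acceptant Expansion

We can now state the main results.

**Theorem 1.** *For every fixed $q\ge4$, it is NP-complete to decide from its short table whether a path-independent, $q$-bounded rule is $q$-expandable. This holds even for rules with slack at most one.*

The full table has $2^{|X|}$ entries, so a reduction to it can use only logarithmically many alternatives. This is enough if the capacity may grow.

**Theorem 2.** *When $q$ is part of the input, it is NP-complete to decide from its full table whether a path-independent, $q$-bounded rule is $q$-expandable. This holds even for rules with slack at most one.*

If expandability always failed for a short, checkable reason, the problem would be in coNP. We therefore obtain the following.

**Corollary 1.** *Unless NP = coNP, expandability of path-independent rules with slack at most one is not characterized by any condition whose failure has a certificate verifiable in time polynomial in the full table.*

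## 5. Implications for Capacity-Filling Design

### 5.1. Local and Fractional Tests

A **fractional $q$-acceptant expansion** of $C$ assigns numbers $p(x,S)\in[0,1]$ to all $x\in S\subseteq X$ such that

- $p(x,S)=1$ for $x\in C(S)$;
- $\sum_{x\in S}p(x,S)=\min\{q,|S|\}$;
- $p(x,S')\ge p(x,S)$ whenever $x\in S'\subseteq S$.

Any counting inequality obtained by adding up these constraints holds whenever a fractional expansion exists.

**Theorem 3.** *For every $k$, there is a path-independent, 4-bounded rule with slack at most one that is not 4-expandable, although*

1. *its restriction to any $k$ or fewer alternatives is 4-expandable;*
2. *it fills all four seats from every menu with at least eight alternatives;*
3. *it has a fractional 4-acceptant expansion.*

For $k\ge7$, the first two properties imply that every menu with a wasted seat can be repaired consistently with all its submenus.

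Corollary 1 and Theorem 3 bear on the Hall conjecture of Chambers and Yenmez (2026). They exclude efficiently certifiable conditions, conditions on the submenus of one underfilled menu, and linear counting conditions. We do not evaluate their particular inequality on our examples. Our claim about the conjecture is limited to these classes of tests.

### 5.2. Size Monotonicity and Additional Seats

A designer might settle for a size-monotone expansion, or might add seats. Neither option removes the difficulty.

**Proposition 2.**

1. *A rule is $q$-expandable if and only if it has a $q$-bounded, substitutable, size-monotone expansion. Hence Theorems 1 and 2 also apply to the existence of such expansions.*
2. *For every fixed $k\geq 1$, it is NP-hard to distinguish path-independent, $4k$-bounded rules that are $4k$-expandable from those that are not $q$-expandable for any $q<5k$.*

The first equivalence follows from the sufficiency result of Chambers and Yenmez (2026). We include its short proof.

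## 6. Conclusion

Deciding whether the vacant seats of a path-independent rule can be filled is NP-complete. The difficulty appears with four seats, of which at most one is ever wasted, and it persists when the entire rule is written out. Thus, unless P = NP, efficient general methods for filling seats must rely on additional structure, such as size monotonicity. Capacities below four are not treated here.

## 7. Appendix

### Proof of Lemma 1

Suppose $D$ is a path-independent, $q$-acceptant expansion. Let $r(K)$ be the one alternative that $D$ rejects from $K$. By substitutes, it is rejected from every menu of size $q+2$ containing $K$. Such a menu has only two rejections, so the condition holds.

Conversely, let $r$ be given. For $|S|\ge q$, call a $q$-element set $B\subseteq S$ a *base* of $S$ if $r(B+x)=x$ for all $x\in S\setminus B$.

*Bases exist.* A menu of size $q$ is its own base. Let $B$ be a base of $S$ and let $x\notin S$. Put $y=r(B+x)$ and $B'=B+x-y$. Then $r(B'+y)=y$. For $x'\in S\setminus B$, the subsets of $B+x+x'$ already receive the two values $y$ and $x'$. Since $y\notin B'+x'$, we get $r(B'+x')=x'$. Hence $B'$ is a base of $S+x$.

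*If $B$ is a base of $S$, then $r(K)\notin B$ for every $K\subseteq S$ of size $q+1$.* We use induction on $|K\setminus B|$. The case $|K\setminus B|=1$ is the definition. Otherwise, pick $y\in B\setminus K$. By induction, for each $x\in K\setminus B$ the value $r(K+y-x)$ lies in $(K\setminus B)-x$. Apply this to any $x$, and then to the value obtained. The subsets of $K+y$ thus receive two distinct values outside $B$, and $r(K)$ must be one of them.

Define
$$D(S)=S\setminus\{r(K):K\subseteq S,\ |K|=q+1\}.$$
This rule is substitutable. It equals $S$ when $|S|\le q$ and equals a base of $S$ otherwise, so it is $q$-acceptant. It expands $C$, because $C$ rejects $r(K)$ from $K$ and hence from every superset of $K$. ∎

### Proof of Proposition 1

We start with an observation. Suppose every $F_T$ is path independent and the rules are nested:
$$F_T(A)\subseteq F_{T'}(A)\quad\text{whenever }T'\subseteq T.\tag{1}$$
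Then the two-division rule is path independent. For substitutes, if $z\in F_T(A)$ and $z\in A'\subseteq A$, then $z\in F_T(A')\subseteq F_{T'}(A')$. The first division is responsive. For IRC, note that the first division rejects only when $|T|>q$. Removing its rejections leaves at least $q$ elements of $Y$, so the second division still accepts nothing.

**Properties of the rule.** Let $C$ be the rule of the design. Each $G_L$ is path independent and chooses one or two elements from any nonempty menu. We claim that
$$G_L(A)\subseteq H_{(c,t)}(A)\quad\text{for every allowed label }(c,t).\tag{2}$$
This is immediate for fixed cells. For the other types, we check that a chosen alternative has at most one predecessor in $A$ under the order of $(c,t)$.

- Suppose $z_s$ is chosen. Then $A$ contains no $z_{s'}$ with $s'<s$. Both colors precede $z_s$ only if $s>t$. In that case a free cell chooses $z_s$ only if $A$ has no color, and a switch chooses it only if $\bar c\notin A$.
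- Suppose a free cell chooses a color. Then $A$ contains no $z_s$ with $s\le t$, so only the other color can precede it.
- Suppose a switch chooses a color. Then either that color is $\bar c$, or $A=\{c\}$.

This proves (2). Since $H_{(c,t)}$ rejects $z_2$ from $Z$, condition (1) follows, and $C$ is path independent.

The rule $C$ chooses $\min\{q,|T\cup A|\}$ alternatives unless $T$ is a cell or a block. In those cases it chooses at most $q$ and falls short by at most one.

**From an expansion to a labeling.** Let $D$ be a path-independent, $q$-acceptant expansion, and fix a cell $L$. Since $L\subseteq C(L\cup A_s)$, the rule $D$ rejects from $L\cup A_s$ exactly one alternative $\rho_s$, which lies in $A_s$.

For $y\in L$, the rule $C$ chooses $q$ alternatives from $(L-y)\cup Z$ and rejects $z_2$. Thus $D$ also rejects $z_2$ there, and hence from $L\cup Z$. The two rejections from $L\cup Z$ are therefore $z_2$ and $\rho_1$. It follows that $\rho_2\in\{\rho_1,z_2\}$.

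So $(\rho_1,\rho_2)$ is $(z_1,z_2)$, $(c,z_2)$ or $(c,c)$ for a color $c$. Give $L$ lifetime 0, 1 or 2, respectively. In the last two cases give it color $c$, and in the first give it any color its type permits. Since $\rho_s\notin G_L(A_s)$, the table shows that this label is allowed.

Suppose a block $U$ has minimum lifetime $t$ and contains cells of both colors with lifetimes above $t$. Put $s=t+1$. Among the cells $L$ of $U$, each of $a$, $b$ and $z_s$ is rejected from some $L\cup A_s$. By substitutes, all three are rejected from $U\cup A_s$. Then $D$ chooses only $q-1$ alternatives from that menu, a contradiction. The labeling is valid.

**From a labeling to an expansion.** For each cell, let $F_L$ be the rule $H$ of its label.

For a block $U$ with minimum lifetime $t$, validity gives a color $d$ that is not the color of any cell of $U$ with lifetime above $t$. Let $F_U$ choose the best element in the order
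$$z_1,\dots,z_t,\ d,\ z_{t+1},\dots,z_2,\ \bar d.$$
The resulting two-division rule is $q$-acceptant, and it expands $C$ by (2). To verify (1), let $x$ be chosen by $F_U$ from $A$. Let $(c,t')$ be the label of a cell of $U$, so $t'\ge t$. We show that $x$ has at most one predecessor in $A$ under this label.

- Suppose $x=z_s$. No earlier $z_{s'}$ is in $A$. If both colors precede $z_s$ under the label, then $s>t'\ge t$, so $d\notin A$.
- Suppose $x=d$. If $c\ne d$, then $x$ comes first under the label. If $c=d$, then $t'=t$ and $z_1,\dots,z_t\notin A$, so only $\bar c$ can precede $x$.
- Suppose $x=\bar d$. Then $A=\{x\}$.

Thus (1) holds, and the expansion is path independent. ∎

### Switch Systems

Both reductions use the following problem. A *switch system* has variables with values in $\{a,b\}$. Two of them are constants, with prescribed values $a$ and $b$. Each constraint involves three distinct variables and has the form
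$$R_c(u,v,w):\qquad u=v\ \text{ or }\ w=c.$$

Satisfiability reduces to this problem. Regard $a$ as true and $b$ as false. Consider a clause with $m$ literals, whose $i$-th literal is true when $x_i=c_i$. Introduce new variables $y_1,\dots,y_{m-1}$, and let $y_0$ and $y_m$ be the constants $a$ and $b$. Impose $R_{c_i}(y_{i-1},y_i,x_i)$ for $i=1,\dots,m$.

The sequence $y_0,\dots,y_m$ must change value somewhere, and it may do so exactly at a true literal. So these constraints can be met if and only if the clause is true. Solvability of switch systems is therefore NP-hard (Cook (1971)).

### Proof of Theorem 1

Membership in NP follows from Lemma 1. By Proposition 1, it suffices to turn a switch system into a design that has a valid labeling exactly when the system is solvable. The short table is then computable in polynomial time.

**The case $q=4$.** Cells are the edges of the complete graph on $Y$, and blocks are its triangles.

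The set $Y$ contains a *hub* $h_x$ for each variable $x$. For each constraint $R_c(u,v,w)$, it contains a *gadget* of six vertices $e_1,e_2,f_1,f_2,g_1,g_2$. The types are as follows.

- The *pair edges* $e_1e_2$, $f_1f_2$ and $g_1g_2$ are free with lifetime 0.
- The edge $f_1g_1$ is a switch of color $c$.
- The *long edges* are those of the three paths $h_ue_1f_1$, $h_ve_2g_1$ and $h_wf_2g_2$. They are free with lifetime 2, except that a long edge at the hub of a constant is fixed to that constant's value.
- Every other edge is free with lifetime 1.

*A valid labeling gives a solution.* Any two adjacent long edges lie in a triangle whose third edge has lifetime 1, so they have the same color. Let the value of $x$ be the color of the long edges at $h_x$, if there are any. In a gadget, the edges $e_1f_1$, $e_2g_1$ and $f_2g_2$ then have colors $u$, $v$ and $w$.

Suppose $u\ne v$. The triangle $e_1e_2g_1$ gives $e_1g_1$ the color $v$. The triangle $e_1f_1g_1$ then forces the switch to have positive lifetime. Next, the triangle $f_1f_2g_1$ gives $f_2g_1$ the color $c$. Finally, the triangle $f_2g_1g_2$ gives $f_2g_2$ the color $c$. Hence $w=c$.

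*A solution gives a valid labeling.* Label the edges as follows.

- Within a gadget, color the $e$–$f$ edges with $u$ and the $e$–$g$ edges with $v$. Color the $f$–$g$ edges other than the switch with $w$.
- Give the switch lifetime 0 if $u=v$, and lifetime 1 otherwise. In the latter case its color $c$ equals $w$.
- Color every edge between $h_x$ and a gadget vertex with the value of $x$.
- Color all remaining edges with $a$.

In a triangle with minimum lifetime at least 1, only long edges can exceed the minimum. Adjacent long edges have the same color, so the condition holds.

Now consider a triangle with an edge of lifetime 0. That edge lies inside a gadget, and there are three cases.

- The third vertex is outside the gadget. Then the other two edges have the same color.
- The triangle lies in the gadget and contains a pair edge. Its other two edges join the same two pairs, so they have the same color whenever both have positive lifetime.
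- The triangle is $e_if_1g_1$ and the switch has lifetime 0. Then the other two edges have colors $u$ and $v$, which are equal.

The labeling is therefore valid.

**The case $q>4$.** Add a set $P$ of $q-4$ new elements to $Y$. A cell containing $P$ consists of $P$ and an edge, and it takes the type of that edge. Every other cell is free with lifetime 2.

A block containing $P$ consists of $P$ and a triangle, and it has the same minimum lifetime as that triangle. So a valid labeling restricts to a valid labeling of the edges.

Conversely, take a valid labeling of the edges. A cell not containing $P$ lies in at most one block containing $P$. In each such block, give these cells the common color of the edges that exceed the minimum lifetime, or color $a$ if no edge does. Color any remaining cells with $a$. Blocks not containing $P$ impose no condition, because all their cells have lifetime 2. ∎

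### Proof of Theorem 2

Membership in NP again follows from Lemma 1. Take a switch system whose variables $i$ and constraints $j$ are numbered by integers between 1 and $N$. Put $\ell=\lceil\log_2(N+1)\rceil$ and $h=3\ell$.

The set $Y$ has four disjoint parts.

- Two parts, $P$ and $Q$, have $6\ell$ elements each. Represent each binary digit by one of two triples of elements. This gives $h$-element sets $\alpha_0,\dots,\alpha_N\subseteq P$ and $\beta_1,\dots,\beta_N\subseteq Q$, in which each set has at least three elements outside any other.
- The third part is $E=E_1\cup E_2\cup E_3\cup\{e_1,e_2,e_3\}$, where the $E_s$ are disjoint pairs. Put $E_*=E_1\cup E_2\cup E_3$ and $\Pi_s=(E_*\setminus E_s)+e_s$.
- The last part is $\{\gamma_1,\gamma_2,\gamma_3,\gamma_4\}$.

Let $q=2h+9$, so cells have size $2h+7$. We define three kinds of *wire cells*, each with $h,h,5,2$ elements in the four parts. Here $s\in\{1,2,3\}$ is a position in a constraint.

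- The *variable cells* of $i$ are $\alpha_i\cup\beta\cup\Pi\cup\{\gamma_3,\gamma_4\}$, for all $h$-element $\beta\subseteq Q$ and all five-element $\Pi\subseteq E$.
- The *lead cells* of $(j,s)$ are $\alpha\cup\beta_j\cup\Pi_s\cup\{\gamma_1,\gamma_2\}$, for all $h$-element $\alpha\subseteq P$.
- The *connector* of $(j,s)$ is $\alpha_i\cup\beta_j\cup\Pi_s\cup\{\gamma_2,\gamma_3\}$, where $i$ is the variable in position $s$ of constraint $j$.

Wire cells are free with lifetime 2, except that the variable cells of a constant are fixed to its value.

For constraint $j$, say $R_c(u,v,w)$, define the block
$$U_j=\alpha_0\cup\beta_j\cup E_*\cup\{\gamma_1,\gamma_2\}.$$
Its two cells $U_j-f$ with $f\in E_3$ are switches of color $c$. Its other cells are free with lifetime 2.

Call wire cells and cells of the blocks $U_j$ *listed*. Every unlisted cell is free with lifetime 0. Two cells are *adjacent* if their union is a block.

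**Adjacencies among listed cells.** Adjacent wire cells differ by one exchange within a single part. The sets $\alpha_i$ are pairwise at distance at least three, as are the sets $\beta_j$ and the sets $\Pi_s$. So the only adjacencies between wire cells are:

- between variable cells of the same variable;
- between lead cells of the same pair $(j,s)$;
- between a connector and the one lead cell and one variable cell that agree with it in the first three parts.

The variable cells of each variable are connected under adjacency, as are the lead cells of each pair.

A cell not contained in $U_j$ can be adjacent to a cell of $U_j$ only if it has exactly one element outside $U_j$. Variable cells, connectors and cells of other blocks $U_{j'}$ have at least two such elements. A lead cell always has $e_s\notin U_j$, so it qualifies only if it equals $(U_j\setminus E_s)+e_s$. That cell is adjacent to $U_j-f$ exactly when $f\in E_s$.

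**Every other block has an unlisted cell.** Let $U$ be a block different from all the $U_j$. It shares at most one cell with each $U_j$, and cells of different $U_j$ are not adjacent. So at most one cell of $U$ is a cell of some $U_j$.

On the other hand, $U$ has at least two cells that are not wire cells. Indeed, if $U$ contains a wire cell, it has exactly one oversized part, and removing an element of any other part gives the wrong part sizes. Hence $U$ has an unlisted cell, and its minimum lifetime is 0.

A labeling is consequently valid exactly when both of the following hold:

1. the condition of Definition 2 holds in each $U_j$;
2. any two adjacent cells of positive lifetime have the same color, unless their union is some $U_j$.

**Correctness.** In a valid labeling, the variable cells, connectors and lead cells associated with a variable share one color. Take this color as its value. In $U_j$, the cells $U_j-f$ have color $u$ for $f\in E_1$ and color $v$ for $f\in E_2$. If $u\ne v$, the minimum lifetime in $U_j$ must be 2. The switches then have positive lifetime, and their adjacency to a lead cell gives $w=c$.

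Conversely, take a solution and color each wire cell with the value of its variable. In $U_j$, give color $v$ to the cells $U_j-f$ with $f\in E_2$, and color $u$ to all other cells that are not switches. Give the switches lifetime 0 if $u=v$ and lifetime 2 otherwise. Both conditions hold.

Finally, $|X|=12\ell+17$. The full table has size polynomial in $N$, and each entry is computable in polynomial time. Proposition 1 completes the proof. ∎

### Proof of Theorem 3

Take an odd $n>\max\{k,2\}$ and variables $x_1,\dots,x_n$, indexed cyclically. For each $i$, impose
$$R_a(x_i,a,x_{i+1})\quad\text{and}\quad R_b(x_i,b,x_{i+1}).$$
Together these say $x_i\ne x_{i+1}$, so the system has no solution. Let $C$ be the rule constructed from it in the proof of Theorem 1 with $q=4$. Then $C$ is not 4-expandable.

(1) Any $k$ alternatives miss both gadgets for some $i$. Deleting those two constraints leaves a solvable system. Its rule is the restriction of $C$ to the remaining alternatives, so that restriction is 4-expandable. Restricting the expansion further proves the claim.

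(2) A menu with at least eight alternatives contains at least four elements of $Y$.

(3) The labeling recipe in the proof of Theorem 1 can be applied to any assignment $\xi$, whether or not it is a solution. In the present system, the label of each edge depends on at most one nonconstant variable. Moreover, the verification of a triangle used a constraint only when the triangle lay inside that constraint's gadget.

Let $\bar\xi$ reverse all nonconstant variables of $\xi$. For each triangle $U$, choose $\xi_U$ so that both $\xi_U$ and $\bar\xi_U$ make $U$ valid. If $U$ lies in a gadget for $i$, any assignment with $x_i\ne x_{i+1}$ will do. Otherwise, any assignment will do.

Use the second-division rules constructed from labels in the proof of Proposition 1. Define $p(\cdot,T\cup A)$ as the average of the indicators of the choices under $\xi$ and $\bar\xi$. When $T$ is a triangle, take $\xi=\xi_T$. When $T$ is an edge, this average is the same for every $\xi$. For all other $T$, the choice does not depend on labels.

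The first two conditions for a fractional expansion are immediate. The third is immediate for elements of $Y$, and for elements of $Z$ when $|T|\ge4$. When $|T|\le3$, one pair $\xi,\bar\xi$ computes $p$ on $T\cup A$ and on all its submenus. Each of the two assignments gives substitutable choices on these menus, so their average satisfies the third condition. ∎

### Proof of Proposition 2

(1) One direction is immediate. For the other, let $D$ be a $q$-bounded, substitutable, size-monotone expansion. Add a second division that fills the $q-|D(S)|$ vacancies from $S\setminus D(S)$ by a fixed priority order.

When the menu grows, the set $S\setminus D(S)$ weakly grows and the number of vacancies weakly falls. So an alternative rejected by both divisions remains rejected. The combined rule is substitutable and $q$-acceptant.

(2) Take a rule $C$ from Theorem 1 with capacity four. Apply it separately to $k$ disjoint copies $X_1,\dots,X_k$ of its ground set, and choose the union. This rule is path independent and $4k$-bounded.

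If $C$ is 4-expandable, the union of $k$ expansions is substitutable, size monotone and $4k$-bounded. By part (1), the combined rule is $4k$-expandable.

Suppose instead that $C$ is not 4-expandable, and let $D$ be a path-independent, $q$-acceptant expansion of the combined rule. Write $X_{-i}$ for the union of the other copies, and define
$$D_i(S)=D(S\cup X_{-i})\cap X_i\qquad(S\subseteq X_i).$$
This is a substitutable expansion of $C$. It is also size monotone: as $S$ grows, the total number chosen by $D$ weakly rises, while the number chosen from $X_{-i}$ weakly falls.

By part (1), $D_i$ is not 4-bounded, so $|D_i(X_i)|\ge5$. Summing over $i$ gives $q\ge|D(X_1\cup\dots\cup X_k)|\ge5k$. ∎
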